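# Cheapest Upward Planar Orientations over All Embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upward planarity can be tested efficiently for digraphs with few sources, and the UP-tree represents all upward planar embeddings of a biconnected single-source digraph. Both results need the direction of every edge in advance.

We remove this requirement. Given a planar graph, a cost for each direction of each edge, and a set $S$ of $k$ vertices, we find a cheapest upward planar orientation whose sources lie in $S$. The minimum is taken over all planar embeddings, and the running time is $2^{O(k)}n^{2+o(1)}\log W$, where $W$ bounds the finite costs. The algorithm combines a lattice that represents all upward planar orientations of a plane graph with a convexity property of split components without sources.

## 1 Introduction

A drawing of a digraph is *upward planar* if it has no crossings and every edge rises strictly from its tail to its head. Deciding whether such a drawing exists is NP-complete [18]. The problem is tractable if the embedding is fixed [2] or if there is a single source [3, 20]. More generally, Chaplick et al. [8] solve it in $O(k\,1.45^k n^2\log^3 n)$ time for digraphs with $k$ sources.

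Constrained versions of the problem ask for a drawing that agrees with some partial information. For undirected graphs, the standard tool is the SPQR-tree [12]. Brückner, Himmel and Rutter [7] built its upward counterpart, the UP-tree, and used it to extend partial embeddings of biconnected single-source digraphs. Partial drawings are studied in [9, 11]. In all of this work the orientation belongs to the input.

Often it does not. A *mixed graph* has both directed and undirected edges, and the undirected ones may be drawn rising either way. Likewise, a digraph that fails the test may be repaired by reversing a few edges. Both are cases of one problem: each direction of each edge has a cost, possibly infinite, and we seek a cheapest upward planar orientation.

Earlier work on such problems fixes the embedding. Didimo and Pizzonia [14] describe the upward embeddings of an undirected plane graph by flows. For mixed plane graphs, Binucci et al. [5] give integer programs. Frati et al. [17] give polynomial tests for outerplane graphs, plane 3-trees, and triangulations whose undirected edges form a forest, and leave the general case open. Repairing a plane digraph by deleting the fewest edges is NP-hard [4]. For variable embeddings we know of no efficient algorithm, even with a single source.

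The difficulty lies at the separation pairs. Hutton and Lubiw [20], and the UP-tree after them, replace each split component by a *marker* that is determined by the directions of its edges. Without these directions a component can play several roles at different costs, and one rigid skeleton may contain linearly many such components. Each of them can also be mirrored, which is the very choice that drives the NP-hardness proof in [18].

**Contribution and Outline.** Our main result is Theorem 3. For a planar graph and a set $S$ of $k$ vertices, it finds a cheapest upward planar orientation with all sources in $S$, over all embeddings, in $2^{O(k)}n^{2+o(1)}\log W$ time. The graph need not be biconnected. Thus the tractability results for one source [3, 20] and for $k$ sources [8] extend from testing a given orientation to optimizing over all orientations. In particular, they extend to mixed graphs and to minimum edge reversal.

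After the preliminaries in Section 2, Section 3 treats a fixed embedding with any number of sources. There the orientations are described by integer potentials, and a cheapest one is found by a minimum-cost flow. Section 4 contains the main step. We show that the cost function of a split component without sources stays submodular when we minimize over all of its embeddings. A single marker, a weighted undirected 4-cycle, therefore represents all its roles at once. Section 5 handles cutvertices. Statements marked ($\star$) are proved in the appendix.

Several ingredients come from earlier work. Lattices of planar flows and orientations are classical [16, 21, 22]. Eppstein and Mumford [15] observed, for rectangular layouts, that forbidding residues of flip counts gives a sublattice, and Section 3 applies this idea to upward drawings. Our profiles are a variant of the spirality of [13] and the shape descriptions of [8]. Branching only on components that contain sources also follows [8].

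## 2 Preliminaries

Graphs are simple and connected and have at least one edge. The components of a disconnected graph can be treated separately. A *plane graph* comes with a rotation system and an outer face.

Every edge consists of two opposite *darts*. For a dart $d$ leaving $v$, let $\sigma(d)$ be the next dart counterclockwise around $v$. The *corner* of $d$ is the sector from $d$ to $\sigma(d)$. It lies in the face to the left of $d$. A *run* is a sequence of consecutive corners around a vertex or along a face.

An *orientation* $O$ selects one dart of each edge. The *status* of a dart is *rising* if it is selected and *falling* otherwise. Every dart has a cost in $\{0,\dots,W\}\cup\{\infty\}$, where $W\ge2$. The cost of $O$ is the total cost of its rising darts.

**Labellings.** A *labelling* $(O,\alpha)$ of a plane graph consists of an orientation and an integer *angle* $\alpha(d)$ for each corner, such that the following hold.

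- **(L1)** $\alpha(d)$ is even if and only if $d$ and $\sigma(d)$ have the same status.
- **(L2)** The angles at each vertex sum to $2$.
- **(L3)** The sum of $1-\alpha$ over the corners of a face is $2$ for inner faces and $-2$ for the outer face.

An *upward embedding* is a labelling without negative angles. Its angles $0,1,2$ are usually called small, flat and large. In a straight-line drawing without horizontal edges, the angle of a corner is the number of horizontal directions that it contains.

**Lemma 1 ($\star$).** *An upward embedding restricts to an upward embedding of every connected subgraph with at least one edge, where each corner of the subgraph receives the sum of the angles it contains. Its orientation is acyclic.*

**Theorem 1 ([2, 13]; see also [8]).** *An acyclic orientation $O$ of a connected plane graph has an upward planar drawing with the given embedding if and only if some $(O,\alpha)$ is an upward embedding.*

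By Lemma 1 we never need to check acyclicity.

A corner of angle $2$ is a *source corner* if its darts rise and a *sink corner* if they fall. In an upward embedding, a vertex is a source if and only if it has a source corner, and likewise for sinks.

Along a face, the corners of even angle are alternately *valleys*, whose darts rise, and *peaks*, whose darts fall. In an upward embedding, a peak contributes at least $-1$ to the sum in (L3), and a flat corner contributes $0$. A valley contributes $+1$, unless it is a source corner, which contributes $-1$. Hence the outer face always contains a source corner.

**Two-Pole Graphs and SPQR-Trees.** A graph $C$ with *poles* $u,v$ is a *two-pole graph* if adding a new edge $uv$ makes it biconnected. Two parallel edges count as biconnected. We only consider embeddings of $C$ with both poles on the outer face. Each pole then has exactly one outer corner. The outer face is bounded by a *left path* and a *right path* from $u$ to $v$, which may overlap.

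Root the SPQR-tree [12, 19] of $C+uv$ at the new edge. Every node $\mu$ has a two-pole *pertinent graph* $G_\mu$, which for a Q-node is a single edge. Any other node has a *skeleton* with one virtual edge per child; we omit the edge for the parent.

The embeddings of $G_\mu$ arise by choosing embeddings of the skeleton and of the children independently. The skeleton of an S-node is a path and has one embedding. That of an R-node has two embeddings, which are mirror images. That of a P-node consists of parallel edges in any order. The tree has linear total size and can be computed in linear time.

## 3 Potentials and Upward Planar Embeddings

In this section $G=(V,E)$ is a plane graph. We describe all its labellings by one integer per edge, and then optimize over them.

### 3.1 Potentials

Fix a *reference labelling* $(O_0,\alpha_0)$. One can be read off a straight-line drawing in linear time [23]. A *potential* is a map $x\colon E\to\mathbb Z$, and $x(d)$ denotes its value on the edge of $d$. Let $O_x$ arise from $O_0$ by reversing the edges on which $x$ is odd, and let
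$$\alpha_x(d)=\alpha_0(d)+x(\sigma(d))-x(d).$$
Intuitively, $x(e)$ counts the half-turns by which $e$ has been rotated. Consecutive corners of a run share an edge. So the angle sum of a run telescopes to a constant plus a difference of two values of $x$.

**Lemma 2.** *The pairs $(O_x,\alpha_x)$ are exactly the labellings of $G$. Two potentials give the same labelling if and only if they differ by an even constant.*

*Proof.* Telescoping shows that $\alpha_x$ satisfies (L2) and (L3). The parity of an angle changes exactly when one of its two edges is reversed and the other is not. This gives (L1).

Conversely, let $(O,\alpha)$ be a labelling. The medial graph $M$ has a node for each edge of $G$ and, for each corner $d$, an arc from the edge of $d$ to the edge of $\sigma(d)$. It is connected and plane. Its faces correspond to the vertices and faces of $G$, and each is bounded by the directed closed walk of the corresponding corners.

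By (L2) and (L3), $\alpha-\alpha_0$ sums to zero around every face of $M$. Hence its signed sum along every cycle of $M$ is zero. So $\alpha=\alpha_x$ for an integer potential $x$, which is unique up to a constant. By (L1) and connectivity, $O$ and $O_x$ are equal or opposite. This determines the parity of the constant. ∎

### 3.2 Constraints and Costs

A *labelling problem* asks for a labelling that satisfies constraints of the following kinds.

- **(C1)** A given dart rises.
- **(C2)** The angle sum of a given run obeys a given integer upper or lower bound.
- **(C3)** A given corner is not a source corner.

The objective to be minimized is a constant plus a sum of terms of the following kinds.

- **(O1)** An integer that is paid if a given dart rises.
- **(O2)** A convex function $g\colon\{0,1,2\}\to\mathbb Z$ of a given angle.
- **(O3)** A nonnegative integer that is paid if a given corner is a source corner, or that is paid if it is a sink corner.

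We require that the constraints confine the angles in (C3), (O2) and (O3) to $\{0,1,2\}$.

**Lemma 3.** *Consider a labelling problem with objective $\Phi$.*

1. *If the potentials $x,x'$ are feasible, then so are their pointwise minimum and maximum, and*
$$\Phi(\min(x,x'))+\Phi(\max(x,x'))\le\Phi(x)+\Phi(x').$$
2. *Suppose that the problem has size $m$, that its bounds have absolute value at most $N\ge2$, and that its other numbers have absolute value at most $U\ge2$. Then it can be solved in $m^{1+o(1)}\log N\log U$ time.*

*Proof.* Replace $x(e)$ by the two integer variables $y(e)=\lfloor x(e)/2\rfloor$ and $z(e)=\lceil x(e)/2\rceil$. They range over all pairs with $y(e)\le z(e)\le y(e)+1$, and $x(e)=y(e)+z(e)$.

Call an expression $p-q+c$, with variables $p,q$ and an integer constant $c$, a *difference*. If $t$ is $x(e)$ plus a constant, then each of $\lfloor t/2\rfloor$ and $\lceil t/2\rceil$ is one of the variables $y(e),z(e)$ plus a constant. We express everything by differences.

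*Directions.* The difference $z(e)-y(e)$ is $1$ if $e$ is reversed and $0$ otherwise. This handles (C1) and (O1).

*Angle sums.* For integers $t,t'$ we have
$$t'-t=\bigl(\lfloor t'/2\rfloor-\lfloor t/2\rfloor\bigr)+\bigl(\lceil t'/2\rceil-\lceil t/2\rceil\bigr).$$
Neither summand is negative if $t'\ge t$, and neither is positive if $t'\le t$. So $t'\le t$ holds if and only if both summands are at most $0$. Moreover, $\max(0,t'-t)$ is the sum of their positive parts. This handles (C2). It also handles (O2), because
$$g(\alpha)=g(0)+\bigl(g(1)-g(0)\bigr)\alpha+\bigl(g(0)-2g(1)+g(2)\bigr)\max(0,\alpha-1),$$
and the last coefficient is nonnegative.

*Source corners.* Let $t=x(d)$ if $d$ rises in $O_0$, and $t=x(d)+1$ otherwise. Then $t$ is even exactly when $d$ rises in $O_x$. Put $t'=t+\alpha_x(d)$, which is $x(\sigma(d))$ plus a constant. For $\alpha_x(d)\in\{0,1,2\}$, the difference $\lfloor t'/2\rfloor-\lceil t/2\rceil$ equals $1$ at a source corner and is at most $0$ otherwise. Adding $1$ to both $t$ and $t'$ detects sink corners. This handles (C3) and (O3).

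Every constraint now says that a difference is at most $0$. The objective is a constant, plus a linear combination of differences, plus a nonnegative combination of their positive parts.

Rounding is monotone, so minima and maxima of potentials correspond to minima and maxima of the new variables. These operations preserve difference constraints. Differences satisfy the inequality in (1) with equality, and their positive parts satisfy it by convexity. This proves (1).

For (2), replace each term $\max(0,p-q+c)$ by $w-q$, where $w$ is a new variable with $w\ge q$ and $w\ge p+c$. We obtain a linear program with difference constraints whose objective coefficients sum to zero. This is the dual of a minimum-cost flow problem with $O(m)$ arcs [1].

The program is infeasible exactly if the network has a negative cycle. Otherwise it is bounded, and shortest-path distances in the residual network of an optimal flow form an integral optimum. Minimum-cost flows, and shortest paths with negative lengths including the detection of negative cycles, can be computed within the stated time [6, 10]. ∎

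Require $\alpha\ge0$ by (C2), exclude darts of infinite cost by (C1), and apply Theorem 1. This gives the following.

**Theorem 2.** *Let $G$ be a plane graph with dart costs. Suppose that each vertex also has prices in $\{0,\dots,W\}$ for being a source and for being a sink. A cheapest orientation that has an upward planar drawing with the given embedding can be found in $n^{1+o(1)}\log W$ time.*

With costs $0$ and $\infty$, this is the test asked for in [17]. Prescribed left-to-right orders of some edges at the vertices can be added as constraints (C1) and (C2). Since difference constraints define integral polyhedra, the convex hull of the upward planar orientations of a plane graph is also a projection of a polyhedron with $O(n)$ inequalities.

## 4 Decomposition Trees and Markers

We now let the embedding vary. Fix a set $S$ of at most $k$ permitted sources, and the SPQR-tree of a two-pole graph.

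### 4.1 Profiles

Consider a labelling of a two-pole graph $C$. Its four *end darts* are the darts along which the left and the right path leave $u$ and $v$. Define four numbers.

- $a_u$ is $2$ minus the outer angle at $u$, and $a_v$ is defined likewise.
- $a_l=1+\sum(1-\alpha)$, where the sum runs over the corners on the left of the left path at its interior vertices.
- $a_r$ is defined symmetrically for the right path.

The *profile* of the labelling consists of $(a_u,a_l,a_v,a_r)$ and the statuses of the end darts. By (L3),
$$a_u+a_l+a_v+a_r=2 .$$
By (L1), the end darts at $u$ have the same status exactly if $a_u$ is even. The end darts of the left path have the same status exactly if $a_l$ is even. The same holds for $a_v$ and $a_r$.

The *marker* is the 4-cycle with left path $u,l,v$ and right path $u,r,v$. The relations above say that every profile is the profile of exactly one labelling of the marker. Its inner angles are $a_u,a_l,a_v,a_r$. The angles at $l$ and $r$ may be negative.

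For a node $\mu$ that is not a Q-node, let $X_\mu$ be its skeleton with every virtual edge replaced by a marker. A corner at a skeleton vertex is *outside* if it does not lie in an inner face of a marker (in $X_\mu$) or of a child (in $G_\mu$). The outside corners of $X_\mu$ and $G_\mu$ correspond to each other.

**Lemma 4.** *Fix embeddings of the skeleton of $\mu$ and of its children. The upward embeddings of $G_\mu$ correspond bijectively to the following data:*

- *an upward embedding of each child, and*
- *a labelling of $X_\mu$ with nonnegative outside angles in which each marker has the profile of its child.*

*The correspondence preserves the outside angles and the profile of the whole graph.*

*Proof.* An upward embedding of $G_\mu$ restricts to the children by Lemma 1.

Consider (L1) at the outside corners, (L2) at the skeleton vertices, and (L3) at the faces of the skeleton. A child enters these conditions only through its profile. It supplies the statuses of its end darts. It adds $a_u$ and $a_v$ to the angle sums at its poles, and $a_l-1$ and $a_r-1$ to the sums of the faces on its two sides. A marker with the same profile does exactly the same.

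All remaining conditions concern a single child or a single marker. So children and markers can be exchanged in both directions. The profile of the whole graph is computed from the same quantities. ∎

An upward embedding of a two-pole graph is *clean* if each source corner lies at a vertex of $S$ or is the outer corner of a pole. Let $f_\mu(\tau)$ be the minimum cost of a clean upward embedding of $G_\mu$ with profile $\tau$, over all embeddings. It is $\infty$ if there is none.

A labelling of $X_\mu$ is *admissible* if two conditions hold. All angles at skeleton vertices are nonnegative. Each outside source corner lies at a vertex of $S$ or is the outer corner of a pole of $\mu$. Lemma 4 gives
$$f_\mu(\tau)=\min\ \sum_{\nu\text{ child of }\mu}f_\nu(\text{profile of the marker of }\nu).\tag{1}$$
The minimum ranges over all embeddings of the skeleton and all admissible labellings of $X_\mu$ with profile $\tau$.

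Let $j(\nu)$ count the vertices of $S$ in $G_\nu$ other than the poles. Call $\nu$ *plain* if $j(\nu)=0$ and *special* otherwise.

**Lemma 5.** *In a clean upward embedding of $G_\nu$, both $a_l$ and $a_r$ lie in $[-2j(\nu),\,2j(\nu)+2]$. If $\nu$ is plain, then the profile is that of an upward embedding of the marker in which neither $l$ nor $r$ is a source.*

*Proof.* Let $j=j(\nu)$. Peaks and valleys alternate along the left path. So there is at most one more peak than there are valleys, and this happens only if both end darts of the path rise. At most $j$ of the valleys are source corners. Hence
$$a_l\ \ge\ 1+(\#\text{valleys}-2j)-\#\text{peaks}\ \ge\ -2j .$$
The same holds for $a_r$. The upper bounds follow because $a_u,a_v\ge0$ and the four numbers sum to $2$.

Now let $j=0$. Then all four numbers lie in $\{0,1,2\}$, so the labelling of the marker is an upward embedding. Moreover, $a_l=0$ is possible only if both end darts of the left path rise, and likewise for $a_r$.

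Suppose that $l$ is a source of the marker. Then both end darts of the left path fall. So $a_l$ is even and nonzero, which gives $a_l=2$ and $a_u=a_v=a_r=0$. As $a_u=a_v=0$, the end darts of the right path fall as well. This contradicts $a_r=0$. The argument for $r$ is symmetric. ∎

So a node $\nu$ has at most $18(4j(\nu)+3)$ profiles of finite cost.

### 4.2 Components Without Sources

By Lemma 5, a plain node has only ten possible profiles. They fall into seven classes. Four are listed below, and $V_0,V_1,V_2$ arise from $U_0,U_1,U_2$ by exchanging $u$ and $v$.

| Class | Left path | Right path | $(a_u,a_l,a_v,a_r)$ |
|---|---|---|---|
| $U_0$ | $u\to l\to v$ | $u\to r\to v$ | $(0,1,0,1)$ |
| $U_1$ | $u\to l\leftarrow v$ | $u\to r\to v$ | $(0,0,1,1)$, and its mirror image |
| $U_2$ | $u\to l\leftarrow v$ | $u\to r\leftarrow v$ | $(0,0,2,0)$ |
| $T$ | $u\to l\leftarrow v$ | $u\to r\leftarrow v$ | $(0,2,0,0)$, and its mirror image |

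To see that the list is complete, note that each of $l,r$ is a sink or lies on a directed path between the poles. Two such paths cannot run in opposite directions. If there is such a path, then exactly two inner angles are odd, which determines all four. Otherwise all four are even, and any one of them may be $2$.

Mirroring an embedding preserves its cost, so $f_\nu$ is constant on each class. We call a plain node $\nu$ *convex* if
$$f_\nu(U_0)+f_\nu(U_2)\ge2f_\nu(U_1)\qquad\text{and}\qquad f_\nu(V_0)+f_\nu(V_2)\ge2f_\nu(V_1).$$

Let $K$ be one more than the sum of all finite dart costs. Obtain $\tilde f_\nu$ from $f_\nu$ by replacing infinite values by $K$ on the classes $U_1,V_1$ and by $2K$ on the other classes. This preserves both inequalities. In (1), a sum of the modified values is below $K$ exactly if all original values are finite.

**Lemma 6.** *Let $\nu$ be plain and convex. The ten profiles of its marker can be enforced by constraints (C2) and (C3). On these profiles, $2\tilde f_\nu$ is a constant plus a sum of terms (O1) and (O2).*

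*Proof.* Require that the angles at $l$ and $r$ and the inner angles at $u$ and $v$ are nonnegative. Forbid source corners at $l$ and $r$. This leaves exactly the ten profiles.

Abbreviate $\tilde f_\nu(U_i)$, $\tilde f_\nu(V_i)$, $\tilde f_\nu(T)$ by $U_i$, $V_i$, $T$. Let $\operatorname{in}(w)$ be the number of marker edges that enter $w$. Consider
$$2T+(U_0-T)\operatorname{in}(v)+g_v(a_v)+(V_0-T)\operatorname{in}(u)+g_u(a_u),$$
where
$$g_v(0)=0,\qquad g_v(1)=2U_1-U_0-T,\qquad g_v(2)=2U_2-2T,$$
and $g_u$ is defined likewise from $V_0,V_1,V_2$.

In the classes $U_0,U_1,U_2,T$ we have $\operatorname{in}(u)=a_u=0$. The pair $(\operatorname{in}(v),a_v)$ is $(2,0)$, $(1,1)$, $(0,2)$, $(0,0)$, respectively. So the expression equals $2U_0$, $2U_1$, $2U_2$, $2T$. The classes $V_i$ are symmetric. Finally,
$$g_v(0)-2g_v(1)+g_v(2)=2(U_0+U_2-2U_1)\ge0,$$
so $g_v$ is convex, and so is $g_u$. ∎

A minimum of submodular functions is rarely submodular, so minimizing over embeddings could destroy convexity. The next lemma shows that it does not. The reason is that an optimum for $U_0$ can be moved to any embedding of the skeleton.

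**Lemma 7.** *Every plain node is convex.*

*Proof.* We use induction and, by symmetry, prove only the first inequality for a plain node $\mu$. We may assume that $f_\mu(U_0)$ and $f_\mu(U_2)$ are finite. Then $\mu$ is not a Q-node, since a single edge has $a_v=0$. All children of $\mu$ are plain, and hence convex.

Let $\Lambda_0$ and $\Lambda_2$ be labellings of $X_\mu$ that attain (1) for $U_0$ and $U_2$. We claim that they can be chosen with the same embedding of the skeleton.

- For an S-node there is only one embedding.
- For an R-node, mirror $\Lambda_0$ if necessary. This changes neither its profile $U_0$ nor the class of any marker.
- For a P-node, all inner angles of $\Lambda_0$ at the poles are $0$. So all darts at $u$ rise, all darts at $v$ fall, and every marker has profile $U_0$. The markers can therefore be permuted freely.

Fix this common embedding. Consider the labelling problem on $X_\mu$ that requires admissibility and the ten profiles at each marker. Its objective $\Phi$ is twice the sum of the values $\tilde f_\nu$, which Lemma 6 allows. We do not prescribe the profile of $X_\mu$ itself.

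Take $\Lambda_0$ as the reference labelling, and let $x$ be a potential for $\Lambda_2$. The first edge of the left path leaves $u$ in both labellings, so we may assume that $x$ is $0$ there. The outer angle at $u$ is $2$ in both, so $x$ is also $0$ on the first edge of the right path.

From $\Lambda_0$ to $\Lambda_2$, both $a_l$ and $a_r$ drop from $1$ to $0$. Telescoping along the two paths shows that $x$ is $-1$ on the last edge of the left path and $+1$ on the last edge of the right path.

The values of a potential on these four edges determine the profile. The potential $\min(0,x)$ has values $0,0,-1,0$, which give $(a_u,a_l,a_v,a_r)=(0,0,1,1)$. The potential $\max(0,x)$ has values $0,0,0,1$, which give $(0,1,1,0)$. In both cases the darts at $u$ rise, so both profiles belong to $U_1$.

By Lemma 3(1), both potentials are feasible, and one of them satisfies
$$\Phi\le f_\mu(U_0)+f_\mu(U_2)<2K .$$
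All its markers therefore have finite true cost. Now (1) yields $2f_\mu(U_1)\le f_\mu(U_0)+f_\mu(U_2)$. ∎

### 4.3 Computation

We compute the functions $f_\mu$ bottom-up. At a Q-node, the only finite values are $f_\mu(U_0)$ and $f_\mu(V_0)$, which are the costs of the two darts. At any other node we evaluate (1) for each of the $O(k+1)$ target profiles $\tau$ permitted by Lemma 5.

**S-Nodes and R-Nodes.** Try each of the at most two embeddings of the skeleton, and each choice of finite-cost profiles for the special children. Distinct children share only poles, so their numbers $j(\nu)$ sum to at most $k$. The number of choices is therefore at most
$$\prod_{\nu\text{ special}}18\,(4j(\nu)+3)\le126^{k}.$$

For each choice, the rest of (1) is a labelling problem on $X_\mu$. Admissibility is expressed by (C2) and (C3). The target profile and the profiles of the special markers are expressed by (C1) and (C2). The plain children are represented by Lemmas 6 and 7. We solve this problem by Lemma 3(2), halve the optimum, and add the costs of the special children. A result of at least $K$ is read as $\infty$.

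**P-Nodes.** Let $\tau$ have the numbers $(a_u,a_l,a_v,a_r)$. Consider an admissible labelling of $X_\mu$ with profile $\tau$ and markers $M_1,\dots,M_h$ from left to right.

Let $s_i\in\mathbb Z^2$ consist of the sums of the inner angles at $u$ and at $v$ that lie to the left of $M_i$. Obtain $t_i$ from $s_i$ by adding the inner angles of $M_i$ at $u$ and $v$. Then, componentwise,
$$(0,0)=s_1\le t_1\le s_2\le\dots\le s_h\le t_h=(a_u,a_v).\tag{2}$$
Call $(s_i,t_i)$ the *slot* of $M_i$. There are at most $36$ slots.

The slot and $\tau$ determine the profile of $M_i$. Its angles at the poles are $t_i-s_i$, and its statuses follow from (L1). Applying (L3) to the faces on its left shows that its angle at $l$ is $a_l$ plus the sum of the two coordinates of $s_i$. Its angle at $r$ follows because the four angles sum to $2$.

Conversely, by the same formulas, every chain (2) defines a labelling with profile $\tau$. It is admissible unless, at some pole not in $S$, the darts rise and the coordinate of that pole jumps from $0$ to $2$ between some $t_i$ and $s_{i+1}$.

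A slot with $s\ne t$ occurs at most once in a chain. Repeating a slot with $s=t$ does not affect admissibility. So whether an assignment of slots to children can be ordered into an admissible chain depends only on whether each slot is used never, once or more often. A dynamic program that scans the children and remembers this information has a constant number of states. It evaluates (1) in time linear in $h$.

Summing over all nodes gives the following.

**Lemma 8.** *For a two-pole graph with $m\le n$ vertices and at most $k$ permitted sources, the minimum costs of clean upward embeddings for all profiles can be computed in $2^{O(k)}\,m\,n^{o(1)}\log W$ time.*

A biconnected graph or a single edge is a two-pole graph whose poles are the ends of any of its edges. The profile shows whether the outer corner of a pole is a source corner. Trying every edge therefore solves the problem for biconnected graphs.

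## 5 Cutvertices

Root the block tree of $G$ at some block. Every other block $B$ has a *parent vertex*, which is the cutvertex that separates it from the root. The *branch* of $B$ consists of $B$ and all blocks below it.

We embed $B$ with its parent vertex on the outer face. We call the upward embedding of $B$ *tight* if the outer corner at that vertex has angle $0$. Its *direction* is then *out* or *in*, according to the two edges of this corner.

**Lemma 9 ($\star$).** *An orientation of $G$ is upward planar if and only if, for some root, the blocks have upward embeddings with this orientation and with their parent vertices on the outer face, such that the following holds at every cutvertex $w$ that has tight children.*

*(T) All tight children have the same direction. The parent block and all but at most one of the tight children have only edges of this direction at $w$.*

We turn this into a dynamic program. A block can receive one of three *labels* at a vertex $w$:

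- *out*, if all its edges at $w$ are outgoing;
- *in*, if all its edges at $w$ are incoming;
- *some*, if at least one of its edges at $w$ is incoming.

We check (T) on the labels. We also require that $w\in S$ or that some block at $w$ has a label other than *out*. These checks are sufficient, and every valid solution passes them for a suitable choice of labels.

The *state* of a non-root block $B$ with parent vertex $v$ consists of its label at $v$ and of whether it is out-tight, in-tight or not tight. For each of these nine states we compute the minimum cost of the branch of $B$, subject to (T) and the source condition at all its vertices other than $v$.

Call a vertex $w\ne v$ of $B$ *critical* if a branch with parent vertex $w$ contains a vertex of $S\setminus\{w\}$.

Suppose that $w$ is not critical. Each branch at $w$ is acyclic, so $w$ is its only source. Every vertex of a child block is reached from $w$ by a directed path, which stays inside that block. So $w$ is also the only source of the child block. The outer face of this block contains a source corner, which must lie at $w$. Hence every child at $w$ has label *out* and is not tight. These children add a fixed cost and impose no condition on $B$.

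There are at most $k$ critical vertices, and we try all labels of $B$ at them. For a critical vertex $w$ and a given label, both checks at $w$ depend only on whether each state is taken by no child, one child or several children. So the cheapest states of the children can be found in linear time, as for P-nodes.

It remains to optimize $B$ itself. We enforce the labels *out* and *in* by infinite dart costs. As permitted sources we take the vertices labelled *out*, together with the non-critical vertices of $S$ in $B-v$. These are at most $k+1$ vertices, and this choice also enforces the label *some*.

We apply Lemma 8 for each edge of $B$ at $v$, with the ends of this edge as poles. We keep the profiles that match the required tightness and have no outer source corner at a pole that is not permitted. The root block is treated in the same way, except that it has no parent vertex and we try all its edges.

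Finally, we minimize over all roots. The values of a block depend only on its parent vertex, so they can be shared between roots. Each edge is then used for $2^{O(k)}$ calls of Lemma 8. The computations at the cutvertices take $O(n^2)$ time in total. An optimal solution is recovered by tracing back the choices. We have proved our main result.

**Theorem 3.** *Let $G$ be a planar graph with $n$ vertices and dart costs in $\{0,\dots,W\}\cup\{\infty\}$, and let $S$ be a set of $k$ vertices. In $2^{O(k)}n^{2+o(1)}\log W$ time one can find a cheapest upward planar orientation of $G$ whose sources all lie in $S$, together with an upward embedding, or report that there is none of finite cost.*

**Corollary 1.** *With a variable embedding, the following problems can be solved in $2^{O(k)}n^{2+o(1)}$ time for a given set $S$ of $k$ permitted sources.*

1. *Decide whether a mixed graph has an upward planar orientation.*
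2. *Find the fewest edges of a digraph whose reversal makes it upward planar.*

*If $S$ is not given and at most $k$ sources are allowed, both can be solved in $n^{k+2+o(1)}$ time.*

*Proof.* For (1), give cost $\infty$ to reversing a directed edge and cost $0$ to all other darts. For (2), give cost $1$ to each reversal. If $S$ is not given, try all sets of $k$ vertices. ∎

## 6 Conclusion

We have shown that for upward planarity with few sources, the orientation and the embedding can be optimized together. The orientations of a fixed skeleton are described by a lattice of potentials. Every split component without sources fits into this lattice as one weighted 4-cycle, however many embeddings it has. Some restriction on the sources is necessary unless P = NP, because the case $S=V$ contains upward planarity testing [18].

Our base of the exponential is much larger than that of [8] for fully directed graphs. We also do not know whether the problem is fixed-parameter tractable in $k$ when the sources are not prescribed. Finally, our constraints concern directions and angles. They do not express the prescribed coordinates of the drawing extension problem that motivated [7].

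## Appendix: Omitted Proofs

**Proof of Lemma 1.** A connected subgraph can be reached by repeatedly deleting an edge that lies on a cycle, or a pendant edge together with its leaf. Merging adjacent corners preserves (L1), (L2) and nonnegativity.

Deleting an edge on a cycle unites two faces. It reduces their number of corners by two and keeps their total angle. The new sum in (L3) is thus the sum of the two old ones minus $2$. This is $2$ if both faces are inner, and $-2$ if one is the outer face.

Deleting a pendant edge removes a corner of angle $2$, which raises the sum by $1$. It also merges two corners of the same face, which lowers the sum by $1$. So (L3) is preserved in both cases.

In the restriction to a directed cycle, all angles would be odd and hence equal to $1$. The sum in (L3) would be $0$, which is impossible. ∎

**Proof of Lemma 9.** Take an upward embedding of $G$. Choose as root a block with an edge on the outer face, and restrict the embedding to the blocks by Lemma 1.

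Let $B$ be a child at $w$. The component of $G-w$ that meets the parent block also meets the root. Together with its edges to $w$, it lies in one face of $B$. This must be the outer face, so $w$ is on the outer face of $B$.

Among the tight children at $w$, choose one that has no other tight child in an inner face. The edges at $w$ of the parent block and of the other tight children all lie in its outer corner, which has angle $0$. By (L1), they all have the direction of this corner. This is (T).

Conversely, assemble the blocks from the root downwards. At each cutvertex $w$, insert the tight children first, with the exceptional one last among them. Then insert the other children.

Let $B$ be the next block, with outer angle $\beta$ at $w$. We place it in a corner of angle $\gamma$ at $w$. This creates two new corners, and we give them angles with
$$\gamma_1+\gamma_2=\gamma+\beta-2 .$$
Then (L2) holds at $w$. The sum in (L3) for the face that receives $B$ changes by
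$$-2-(1-\gamma)-(1-\beta)+(2-\gamma_1-\gamma_2)=0 .$$
The status changes an even number of times around $w$. So if $\gamma_1$ has the parity required by (L1), then $\gamma_2$ has it too. It remains to make both angles nonnegative.

If $\beta=0$, then by (T) all edges present at $w$ have the direction of $B$. So there is a corner with $\gamma=2$, and we take $\gamma_1=\gamma_2=0$.

If $\beta\ge1$, choose a corner with $\gamma\ge1$. When $\gamma+\beta\ge3$, choose $\gamma_1\in\{0,1\}$ with the required parity, which leaves $\gamma_2\ge0$. When $\gamma=\beta=1$, the vertex $w$ has two flat corners, and their first darts have opposite statuses. For one of these corners $\gamma_1$ must be even, and there we take $\gamma_1=\gamma_2=0$.

We end with an upward embedding of $G$. By Lemma 1 and Theorem 1, the orientation is upward planar. ∎
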